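\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypotheses}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathscr S}
\newcommand{\sA}{\mathscr A}
\newcommand{\sL}{\mathscr L}
\newcommand{\sD}{\mathscr D}
\newcommand{\sG}{\mathscr G}
\newcommand{\ve}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sx}{\mathsf x}
\newcommand{\spp}{\mathsf p}

\begin{document}

\title[Lindblad equations with degenerate noise]{On the classical limit of a class of Lindblad equations with degenerate noise}
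\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum system in $\R^d$ which is weakly coupled to an environment through some of its coordinates only, as in the model of Zurek and Paz. The associated Fokker-Planck operator is degenerate, with a diffusion coefficient $D$ which may vanish with $\hbar$. Assuming a uniform Kalman condition of any length, and using Bernstein's method with mixed terms both for functions and for operators, we prove that the quantum and the classical evolutions differ by $O(t\hbar^2D^{-3/2})$ in the operator norm and in the trace norm. The estimate holds for all $\hbar^{4/3}\le D\le 1$, up to the time at which it ceases to be small. It covers arbitrary initial states and smooth observables and, for a large class of potentials, arbitrary initial states and arbitrary bounded observables. Finally, we show that the exponent $4/3$ is optimal.
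\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How long a quantum system follows its classical counterpart is one of the basic questions of semiclassical analysis. For a closed system, Egorov's theorem gives agreement up to a time of order $\log(1/\hbar)$ (see \cite{BR}), and no more can be expected when the classical flow is unstable.

Zurek and Paz \cite{ZP} argued that a very weak coupling to an environment restores the agreement for much longer times. The model behind this discussion, which goes back to \cite{CL,JZ}, is the Lindblad equation
\begin{equation}\label{ZP-q}
\partial_t\rho=-\frac i\hbar\Big[\frac12|\hat p|^2+V(t,\hat x),\rho\Big]-\frac D{\hbar^2}\sum_{k=1}^d[\hat x_k,[\hat x_k,\rho]]
\end{equation}
for a density matrix $\rho$ on $L^2(\R^d)$. Its classical counterpart is
\begin{equation}\label{ZP-c}
\partial_tf=-p\cdot\nabla_xf+\nabla V\cdot\nabla_pf+D\Delta_pf .
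\end{equation}
Since the environment couples to the position, the diffusion in \eqref{ZP-c} acts on the momentum only. The problem is to compare $\rho(t)$ with the Weyl quantization $\rho_{f(t)}$ of $f(t)$, when $\hbar$ and $D$ are both small. The relevant parameter, already found in the physics literature (see, e.g., \cite{TMD}), is
\begin{equation*}
\ve=\hbar^2D^{-3/2}.
\end{equation*}

In \cite{HRR1,HRR2}, Hern\'andez, Ranard and Riedel prove a correspondence for $D\gg\hbar^{4/3}$. They construct a mixture of Gaussian states which is close to $\rho(t)$ in the trace norm and whose Wigner function is close to $f(t)$ in $L^1$. The initial state has to be such a mixture, and the diffusion has to act in all the directions of the phase space, so that \eqref{ZP-q} is excluded. Again for non-degenerate diffusions, Galkowski and Zworski \cite{GZ} compare $\rho(t)$ and $\rho_{f(t)}$ in the Hilbert-Schmidt norm, and Li \cite{Li} compares them in the trace norm. An example in \cite{HRR3}, with isotropic diffusion, shows that the correspondence may fail if $D\ll\hbar^{4/3}$.

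More recently, Smith \cite{Sm} has considered couplings which are linear in $x$, under a condition of H\"ormander type. By means of a parametrix he proves semiclassical $L^p$-estimates for the derivatives of $f$, and thereby extends some of the previous results to the model of Zurek and Paz.

Estimates for the derivatives of $f$ show that $f$ is smooth at the scale $\sqrt D$. When $D\ll\hbar$, this scale is finer than $\sqrt\hbar$, and passing from a symbol to the operator norm or the trace norm of its quantization costs a power of $\hbar/D$. To the best of our knowledge, two questions have remained open in the range $\hbar^{4/3}\ll D\ll\hbar$: whether the correspondence holds in these norms, down to the threshold, for degenerate noise; and whether it holds for arbitrary initial states, even for non-degenerate noise.

In this paper we answer both questions. We consider Hamiltonians with bounded derivatives of order at least two, and self-adjoint linear couplings which satisfy a uniform Kalman condition. Besides \eqref{ZP-q}, this includes anharmonic chains of any length in which a single particle is coupled to the environment. For $\hbar^{4/3}\le D\le1$ and $t\le1/\ve$ we prove the following.
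\begin{enumerate}[\rm(a)]
\item For every initial state, the quantum and classical expectations of a smooth observable differ by $O(\ve t)$.
\item For coherent initial states, $\|\rho(t)-\rho_{f(t)}\|_{\tr}=O(\sqrt\hbar+\ve t)$.
\item Under a further assumption, satisfied in \eqref{ZP-q} when $V$ is a quadratic polynomial plus a smooth periodic or a Schwartz function,
\begin{equation*}
\|\rho(t)-\rho_{f(t)}\|_{\tr}\le C\ve t,\qquad 3\le t\le1/\ve,
\end{equation*}
for \emph{every} initial density matrix, with a constant independent of it.
\end{enumerate}
Thus, if $D=\hbar^{4/3-\delta}$, the correspondence persists for $t\ll\hbar^{-3\delta/2}$. If instead $D=O(\hbar^{4/3})$, we show that it may fail for \eqref{ZP-q} before the time $\log(1/\hbar)$. We do not treat friction, nonlinear couplings or superquadratic potentials.

Our starting point is the version of Bernstein's method devised by Farkas and Lorenzi \cite{FL} for Kalman conditions of arbitrary length. They apply the maximum principle to a quadratic form in the derivatives of the solution. This form has time-dependent weights, coefficients of widely separated sizes, and mixed terms which produce dissipation in the directions not reached by the diffusion. The case of one commutator is due to Lorenzi \cite{Lo}, and similar forms are used in $L^2$ by H\'erau \cite{He} and Villani \cite{Vi}. We exploit two features of the method. It only involves derivatives of the drift, so that it yields estimates which are uniform in $D$. Moreover, it only needs a product rule and positivity, so that it can be run in the algebra of bounded operators, with the help of Lindblad's dissipation function \cite{Lin}.

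The other ingredient is Proposition \ref{prop:change}. It shows that nonlinear canonical transformations act boundedly on operators which are smooth at the scale $\hbar^{2/3}$, smoothness being measured by commutators as in \cite{Be}. Together with the Bernstein estimates, it implies that the \emph{classical} evolution is regularizing in the \emph{quantum} norms. We can then regard the classical solution as an approximate solution of the Lindblad equation, as is done in \cite{GZ,Li}, without losing any power of $\hbar/D$.

Here is the plan of the paper. Section \ref{sec:prel} contains the assumptions, the notation and the maximum principles. In Section \ref{sec:unif} we prove the uniform estimates by Bernstein's method. In Section \ref{sec:norms} we study the classical evolution in the quantum norms. The main results are stated and proved in Section \ref{sec:main}. Two technical proofs are deferred to Appendix \ref{sec:tec}.

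\section{Assumptions and preliminaries}\label{sec:prel}

Throughout, $\hbar,D\in\,]0,1]$, $\sigma=\sqrt D$, $n=2d$ and $z=(x,p)\in\R^n$. We set $J(x,p)=(p,-x)$, and we denote by $\hat a=\Op(a)$ the semiclassical Weyl quantization of $a$.

\subsection{Hypotheses}
We are given a real Hamiltonian $H(t,z)$ and finitely many real linear forms $L_k$ on $\R^n$. We put
\begin{equation*}
b=J\nabla H,\qquad v_k=J\nabla L_k,\qquad \Delta_0=\sum_k(v_k\cdot\nabla)^2 ,
\end{equation*}
and we define the operators $\sL=\sL(t)$ and $\sA=\sA(t)$ by
\begin{equation*}
\Op(\sL a)=\frac i\hbar[\hat H,\hat a]-\frac D{\hbar^2}\sum_k[\hat L_k,[\hat L_k,\hat a]],\qquad
\sA a=b\cdot\nabla a+D\Delta_0a .
\end{equation*}
The following conditions are always in force.

\begin{hyp}\label{hyp:1}\mbox{}
\begin{enumerate}[\rm(i)]
\item The map $t\mapsto H(t,\cdot)$ is piecewise continuous from $\R$ to $C^\infty(\R^n)$, and $\partial_z^\alpha H$ is bounded in $\R\times\R^n$ whenever $|\alpha|\ge2$.
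\item There are linear coordinates $y=(y_0,\dots,y_r)\in\R^{n_0}\times\dots\times\R^{n_r}$ of $\R^n$ in which $\Delta_0$ is the Laplacian in $y_0$, and the corresponding components of $b$ satisfy $\partial b_j/\partial y_i\equiv0$ for $j\ge i+2$.
\item For $i=1,\dots,r$, let $B_i=\partial b_i/\partial y_{i-1}$. There is a constant $n_{i-1}\times n_i$ matrix $K_i$ such that
\begin{equation*}
\langle B_i(t,z)K_i\xi,\xi\rangle\ge|\xi|^2,\qquad t\in\R,\ z\in\R^n,\ \xi\in\R^{n_i}.
\end{equation*}
\end{enumerate}
\end{hyp}

The next conditions are assumed only where this is explicitly said.

\begin{hyp}\label{hyp:2}
The matrices $B_i$ are constant. Moreover, each second-order derivative of $H(t,\cdot)$ has the form $\int e^{i\xi\cdot z}\mu_t(d\xi)$, where $\sup_t\int(1+|\xi|)^j|\mu_t|(d\xi)<\infty$ for every $j$.
\end{hyp}

\begin{rem}\label{rem:ex}
(i) Non-degenerate noise corresponds to $r=0$.

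(ii) Equation \eqref{ZP-q} corresponds to $L_k=x_k$, $r=1$, $y=(p,x)$ and $B_1=I$.

(iii) Let $H=\sum_{j=1}^d(p_j^2/2+F_j(t,x_j))+\sum_{j=1}^{d-1}V_j(x_{j+1}-x_j)$ satisfy Hypothesis \ref{hyp:1}(i), with $\inf V_j''>0$, and let $L_1=x_1$ be the only coupling. Then Hypotheses \ref{hyp:1} hold with $r=2d-1$ and $y=(p_1,x_1,p_2,x_2,\dots)$.

(iv) Both sets of hypotheses are preserved by translations and reflections in time, and by the change $H\mapsto-H$.
\end{rem}

\subsection{General notation}
The letter $C$ denotes constants which may depend on $d$, on the forms $L_k$, on the coordinates $y$, on the matrices $K_i$, on finitely many of the bounds in the hypotheses and on the orders of the derivatives involved. They never depend on $\hbar$, $D$, the time or the initial datum. We write $\Sc=\Sc(\R^n)$, $e_\xi(z)=e^{i\xi\cdot z}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Transposes, denoted by a prime, refer to the pairing $\int fa\,dz$.

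We use the following facts on the Weyl quantization (see \cite{Fo,Zw}).
\begin{enumerate}[\rm(W1)]
\item If $\Lambda$ is affine and symplectic, $\Op(a\circ\Lambda)$ is unitarily equivalent to $\Op(a)$. The operators $\hat e_\xi$ are unitary and $\Op(e_\xi a)=\hat e_{\xi/2}\,\hat a\,\hat e_{\xi/2}$.
\item $\Tr(\hat f\hat a)=(2\pi\hbar)^{-d}\int fa\,dz$. Accordingly, $\rho_f=(2\pi\hbar)^d\hat f$ is the operator with Wigner function $f$.
\item $\|\hat a\|\le C\|a\|_{C_b^{j}}$ for some $j=j(d)$ (Calder\'on-Vaillancourt).
\item For $a\in\Sc$, $\theta\in[-1,1]$ and smooth $g$ with polynomially bounded derivatives, set
\begin{equation*}
(g\#_\theta a)(z)=(2\pi)^{-n}\int(\mathcal Fg)(\xi)\,e^{i\xi\cdot z}\,a\Big(z+\frac{\theta\hbar}2J\xi\Big)d\xi .
\end{equation*}
This is the Moyal product with Planck constant $\theta\hbar$. It belongs to $\Sc$, and $g\#_0a=ga$, $\Op(g\#_1a)=\hat g\hat a$, $\Op(g\#_{-1}a)=\hat a\hat g$.
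\end{enumerate}
The formula in (W4) shows that $\#_\theta$ obeys Leibniz' rule, that the transpose of $a\mapsto g\#_\theta a$ is $a\mapsto g\#_{-\theta}a$, and that
\begin{equation}\label{zmult}
z_j(g\#_\theta a)=(z_jg)\#_\theta a-\frac{i\theta\hbar}2\,g\#_\theta(J\nabla a)_j .
\end{equation}
It also gives $\partial_\theta(g\#_\theta a)=-\frac{i\hbar}2\sum_j(J\nabla g)_j\#_\theta\partial_ja$. Hence, by Taylor's formula in $\theta$,
\begin{align}
\sL a&=\frac12\int_{-1}^1\sum_j(J\nabla H)_j\#_\theta\partial_ja\,d\theta+D\Delta_0a,\label{L-form}\\
(\sL-\sA)a&=-\frac{\hbar^2}{16}\int_{-1}^1(1-|\theta|)^2\sum_{i,j,k}H^{ijk}\#_\theta\partial_i\partial_j\partial_ka\,d\theta,\label{remainder}
\end{align}
where $H^{ijk}=(J\nabla)_i(J\nabla)_j(J\nabla)_kH$.

\subsection{Quantum norms}
For $a\in\Sc$, let $N^{\op}(a)$ and $N^{\tr}(a)$ be the operator norm and the trace norm of $\hat a$. Each is the dual norm of the other for the pairing in (W2). A statement about $N$, without superscript, is meant for both. For $m\in\N_0$ and $\lambda\in\,]0,1]$ we set
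\begin{equation*}
N_{m,\lambda}(a)=\max_{|\alpha|\le m}N\big((\lambda\partial)^\alpha a\big).
\end{equation*}
By (W1), $N$ is invariant under affine symplectic maps and under multiplication by $e_\xi$. Therefore,
\begin{equation}\label{wiener}
N(g\#_\theta a)\le(2\pi)^{-n}\|\mathcal Fg\|_{L^1}N(a),\qquad N(g*a)\le\|g\|_{L^1}N(a).
\end{equation}
The first inequality also holds if $\mathcal Fg$ is a finite measure. Recall that $\|\mathcal Fg\|_{L^1}$ is invariant under translations and dilations of $g$, and that it is at most $C\|g\|_{C_b^{n+1}}$ if $g$ is supported in a ball of radius one.

Let $G_j$ be the function with Fourier transform $\langle\xi\rangle^{-2j}$. If $|\gamma|\le2j-n-1$, then $\partial^\gamma G_j$ is continuous and rapidly decreasing, because all the derivatives of its Fourier transform are integrable. By \eqref{wiener},
\begin{equation}\label{bessel}
N_{m,\lambda}\big((1-\lambda^2\Delta)^{-j}a\big)\le CN(a),\qquad m\le2j-n-1 .
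\end{equation}

\subsection{The two evolution operators}
We denote by $Q(t,s)$ and $P(t,s)$, $t\ge s$, the solution operators of the equations $\partial_ta=\sL(t)a$ and $\partial_ta=\sA(t)a$. Their transposes are the operators of the same kind associated with the Hamiltonian $-H(t+s-\cdot,\cdot)$.

Let $\omega=\sqrt2\sum_kv_k\mathsf B_k$, where the $\mathsf B_k$ are independent Brownian motions. For $\theta\in[0,1]$, set $\Psi_\theta(z)=Z(t-s)$, where
\begin{equation*}
Z(\tau)=z+\int_0^\tau b(t-\tau',Z(\tau'))\,d\tau'+\theta\omega(\tau).
\end{equation*}
Then
\begin{equation}\label{repr}
P(t,s)a=\E\,(a\circ\Psi_\sigma).
\end{equation}
For each path $\omega$, the map $\Psi_\theta$ is the flow of the Hamiltonian $H(t-\tau,\cdot+\theta\omega(\tau))$ followed by a translation, so it is a symplectic diffeomorphism. Differentiating the integral equation and using Gronwall's lemma we get, for $t-s\le1$ and every $\beta$,
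\begin{equation}\label{flow}
|\partial_z^\beta\nabla\Psi_\theta|\le C,\qquad|\partial_z^\beta\partial_\theta\Psi_\theta|\le C\sup_{[0,1]}|\omega| .
\end{equation}
By \eqref{repr}, $P(t,s)$ preserves positivity and integrals, and it is a contraction in $L^1$ and $L^2$. The next proposition, proved in Appendix \ref{sec:tec}, contains the maximum principles we need. For real $a\in\Sc$ we put $N^+(a)=\sup_{\|\psi\|=1}(\hat a\psi,\psi)$.

\begin{prop}\label{prop:max}
Both equations are well posed in $\Sc$. Moreover, let $c:[s,t]\to\Sc$ be continuous and piecewise $C^1$.
\begin{enumerate}[\rm(i)]
\item If $c$ is real and $\partial_\tau c\le\sA c+\kappa c$ for some $\kappa\in\R$, then $c(t)\le e^{\kappa(t-s)}P(t,s)c(s)$.
\item We have
\begin{equation*}
N(c(t))\le N(c(s))+\int_s^tN(\partial_\tau c-\sL c)\,d\tau .
\end{equation*}
If $c$ is real, the same inequality holds for $N^+$.
\end{enumerate}
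\end{prop}

In particular, $Q(t,s)$ is a contraction for $N$.

\section{Uniform estimates for the derivatives}\label{sec:unif}

In this section we show that both evolutions regularize at the scale $\sigma$, with constants independent of $\hbar$ and $D$. The estimates of \cite{FL} cannot be quoted here, since our drift is nonlinear in all the blocks and has size $1/\sigma$ after rescaling. On the other hand, we do not need the sharp behaviour for small times. This allows us to gain one derivative at a time.

\begin{theorem}\label{thm:bern}
Let $k\in\N$, $s\in\R$ and $a\in\Sc$.
\begin{enumerate}[\rm(i)]
\item For $|\alpha|\le k$ we have, pointwise in $\R^n$,
\begin{equation*}
\big|(\sigma\partial)^\alpha P(s+\tfrac12,s)a\big|^2\le C\,P(s+\tfrac12,s)\big(|a|^2\big).
\end{equation*}
\item If Hypotheses \ref{hyp:2} hold, then $N^{\op}_{k,\sigma}(Q(s+1,s)a)\le CN^{\op}(a)$.
\end{enumerate}
\end{theorem}

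\begin{proof}
We may assume that $a$ is real and $s=0$. We work in the coordinates $y$ and denote by $\nabla_i$ the gradient in $y_i$.

\emph{Step 1: the equations for the derivatives.} Let $u(t)=P(t,0)a$ and $\sD=\partial_t-\sA$. Fix $l\in\N_0$ and consider, for $t\in[0,1]$, the arrays
\begin{equation*}
U=\big((\sigma\partial)^\alpha u\big)_{|\alpha|\le l},\qquad X_i=t^i\sigma\nabla_iU\quad(i=0,\dots,r).
\end{equation*}
We write $X=(X_0,\dots,X_r)$ and agree that terms containing $X_{r+1}$ vanish. By Leibniz' rule, $\sD U=MU$, where the entries of $M$ are linear combinations of the components of $\sigma^{|\gamma|-1}\partial^\gamma b$, $1\le|\gamma|\le l$. Thus $M$ and $\nabla M$ are bounded, uniformly in $\sigma$. By Hypothesis \ref{hyp:1}(ii),
\begin{equation*}
\sD\nabla_iU=\sum_{j\le i+1}\Big(\frac{\partial b_j}{\partial y_i}\Big)^*\nabla_jU+\nabla_i(MU).
\end{equation*}
Consequently, $t\,\sD X=Y+tR$, where
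\begin{equation}\label{YR}
Y_i=iX_i+B_{i+1}^*X_{i+1},\qquad|R|\le C(|U|+|X|).
\end{equation}
Here the matrices act on the index of the gradient.

\emph{Step 2: the Bernstein function.} Let $c_j=\mu^{2^{-j}}$, with $\mu>1$ to be fixed, so that $c_j^2=c_{j-1}$. Define
\begin{equation*}
W=c_0|U|^2+t\,h(X),\qquad
h(X)=\sum_{i=0}^rc_{2i+1}|X_i|^2-2\sum_{i=1}^rc_{2i}\langle X_{i-1},K_iX_i\rangle,
\end{equation*}
and let $h(\cdot,\cdot)$ be the polar form of $h$. As $\mu\to\infty$, we have $c_{2i}^2=o(c_{2i-1}c_{2i+1})$. Hence, for large $\mu$,
\begin{equation}\label{coerc}
h(X)\ge|X|^2,\qquad W\ge|U|^2+t|X|^2 .
\end{equation}
We use the product rule
\begin{equation}\label{prod}
\sD(fg)=(\sD f)g+f\sD g-2\sum_\nu(\sigma\partial_\nu f)(\sigma\partial_\nu g),
\end{equation}
where $\nu$ runs over the coordinates of $y_0$. It gives $\sD W=g_1+g_2+g_3$, with
\begin{align*}
g_1&=-2t\sum_\nu h(\sigma\partial_\nu X),\\
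g_2&=-2c_0|X_0|^2+h(X)+2h(X,Y),\\
g_3&=2c_0\langle U,MU\rangle+2t\,h(X,R).
\end{align*}
By \eqref{coerc}, $g_1\le0$. The mixed terms of $h$ contribute to $g_2$ the quantities $-2c_{2i}\langle B_i^*X_i,K_iX_i\rangle$, which are at most $-2c_{2i}|X_i|^2$ by Hypothesis \ref{hyp:1}(iii). Therefore,
\begin{align*}
g_2\le&-2\sum_{i=0}^rc_{2i}|X_i|^2+C\sum_{i=0}^rc_{2i+1}|X_i|\big(|X_i|+|X_{i+1}|\big)\\
&+C\sum_{i=1}^rc_{2i}|X_{i-1}|\big(|X_i|+|X_{i+1}|\big),
\end{align*}
with $C$ independent of $\mu$. Now,
\begin{gather*}
c_{2i+1}=o(c_{2i}),\qquad c_{2i+1}^2=o(c_{2i}c_{2i+2}),\\
c_{2i}^2=o(c_{2i-2}c_{2i}),\qquad c_{2i}^2=o(c_{2i-2}c_{2i+2}).
\end{gather*}
By Young's inequality, we can fix $\mu$ so large that $g_2\le0$. Finally, \eqref{YR} and \eqref{coerc} give $g_3\le C(|U|^2+t|X|^2)\le CW$.

\emph{Step 3: proof of {\rm(i)}.} We have shown that $\sD W\le CW$. By Proposition \ref{prop:max}(i), $W(t)\le CP(t,0)|U(0)|^2$. With $\tau=1/(2k)$ and any initial time $s$, this reads
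\begin{equation*}
\sum_{|\alpha|\le l+1}|(\sigma\partial)^\alpha u(s+\tau)|^2\le C\,P(s+\tau,s)\sum_{|\alpha|\le l}|(\sigma\partial)^\alpha u(s)|^2 .
\end{equation*}
We apply this inequality on $k$ consecutive intervals, with $l=0,\dots,k-1$, and obtain (i).

\emph{Step 4: proof of {\rm(ii)}.} Now let $u(t)=Q(t,0)a$ and $\sD=\partial_t-\sL$, and identify symbols with operators. For two arrays of operators, set
\begin{equation*}
\langle X,X'\rangle=\frac12\sum_\iota\big(X_\iota^*X'_\iota+X_\iota'^*X_\iota\big),\qquad|X|^2=\langle X,X\rangle,
\end{equation*}
and let $\|X\|^2$ be the operator norm of $|X|^2$. Define $U$, $X$ and $W$ as before.

By \eqref{L-form}, Step 1 remains valid if each multiplication by a derivative $g$ of $b$ is replaced by $\frac12\int_{-1}^1g\#_\theta(\cdot)\,d\theta$. For the constant matrices $B_i$ this is still the ordinary multiplication. For the other coefficients it is a bounded map for $N^{\op}$, by \eqref{wiener} and Hypotheses \ref{hyp:2}. Hence $Y$ is unchanged, while
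\begin{equation*}
\|MU\|\le C\|U\|,\qquad\|R\|\le C(\|U\|+\|X\|).
\end{equation*}
The rule \eqref{prod} holds for the product of operators, since $[\hat H,\cdot]$ and $\partial_\nu$ are derivations. So $\sD W=g_1+g_2+g_3$ again.

For $\psi\in L^2(\R^d)$, the number $(\langle X,X'\rangle\psi,\psi)$ is the real scalar product of the arrays of vectors $X\psi$ and $X'\psi$. The proofs of \eqref{coerc} and of $g_1,g_2\le0$ use only the Cauchy-Schwarz inequality and the properties of the constant matrices $B_i$, $K_i$. Thus they hold in the sense of self-adjoint operators. It follows that
\begin{equation*}
N^+(\sD W)\le\|g_3\|\le C\big(\|U\|^2+t\|X\|^2\big)\le CN^+(W).
\end{equation*}
Proposition \ref{prop:max}(ii) and Gronwall's lemma yield $N^+(W(t))\le C\|U(0)\|^2$. We conclude as in Step 3, using $k$ intervals of length $1/k$.
\end{proof}

From part (i) we deduce the structure of the classical kernel. It is concentrated at distance $\sigma$ from the deterministic trajectory, and its profile varies with the initial point only at the scale one.

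\begin{prop}\label{prop:kernel}
Let $t=s+1$ and $\Phi=\Psi_0$. Then
\begin{equation*}
(P(s+1,s)a)(z)=\int\Gamma(z,\eta)\,a(\Phi(z)+\sigma\eta)\,d\eta,
\end{equation*}
where $|\partial_z^\beta\partial_\eta^\gamma\Gamma(z,\eta)|\le C\langle\eta\rangle^{-j}$ for all $\beta$, $\gamma$ and $j$.
\end{prop}

\begin{proof}
Set $\Xi(z)=(\Psi_\sigma(z)-\Phi(z))/\sigma$ and $\varphi(z,\zeta)=\E\,e^{-i\zeta\cdot\Xi(z)}$. By \eqref{flow}, $|\partial_z^\beta\Xi|\le C\sup_{[0,1]}|\omega|$ for every $\beta$, so that
\begin{equation}\label{poly}
|\partial_z^\beta\partial_\zeta^\gamma\varphi(z,\zeta)|\le C\langle\zeta\rangle^{|\beta|}.
\end{equation}

Integrating Theorem \ref{thm:bern}(i), we see that $(\sigma\partial)^\gamma P(s+1,s+\frac12)$ is bounded in $L^2$. The same theorem, applied to the transposed evolution, shows that $P(s+\frac12,s)(\sigma\partial)^\alpha$ is bounded in $L^2$. By the rescaled Sobolev inequality,
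\begin{align*}
\|P(s+1,s)(\sigma\partial)^\alpha a\|_\infty
&\le C\sigma^{-n/2}\sum_{|\gamma|\le n}\|(\sigma\partial)^\gamma P(s+1,s)(\sigma\partial)^\alpha a\|_{L^2}\\
&\le C\sigma^{-n/2}\|a\|_{L^2}.
\end{align*}
Fix $z$ and take $a=\phi((\cdot-\Phi(z))/\sigma)$, with $\phi\in\Sc$. We get $|\E\,(\partial^\alpha\phi)(\Xi(z))|\le C\|\phi\|_{L^2}$. By Plancherel's theorem, $\int\langle\zeta\rangle^{j}|\varphi(z,\zeta)|^2d\zeta\le C$ for every $j$.

Since $|\varphi|\le1$ and $|\nabla_\zeta\varphi|\le C$, we have
\begin{equation*}
|\varphi(z,\zeta)|^{n+2}\le C\int_{|\zeta'-\zeta|\le1}|\varphi(z,\zeta')|^2d\zeta' .
\end{equation*}
Hence $\varphi$ decreases rapidly in $\zeta$, uniformly in $z$. Now apply the interpolation inequality $\|\varphi\|_{C^k}^2\le C\|\varphi\|_{C^0}\|\varphi\|_{C^{2k}}$ on unit balls of $\R^{2n}$. Together with \eqref{poly}, it shows that all the derivatives of $\varphi$ decrease rapidly in $\zeta$ as well. The inverse Fourier transform $\Gamma(z,\cdot)$ of $\varphi(z,\cdot)$ is the density of $\Xi(z)$, and the assertion follows from \eqref{repr}.
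\end{proof}

\section{The classical evolution in the quantum norms}\label{sec:norms}

An operator which is smooth at the scale $\lambda$ moves points of the phase space by about $\ell=\hbar/\lambda$. On a cell of size $\ell$, a canonical transformation differs from an affine one by $O(\ell^2)$, and this difference is harmless if $\ell^2\le\lambda$, that is, if $\lambda\ge\hbar^{2/3}$. We make this precise by means of the following almost orthogonality lemma, of Cotlar-Stein type, which is proved in Appendix \ref{sec:tec}.

\begin{lemma}\label{lem:loc}
Let $\ell\ge\sqrt\hbar$. Let $c_w\in\Sc$ depend continuously on $w\in\R^n$, and suppose that $c=\ell^{-n}\int c_w\,dw$ in the sense of tempered distributions. Then
\begin{equation*}
N^{\op}(c)\le C\sup_w\max_{|\alpha|+|\beta|\le2n}N^{\op}\bigg(\Big(\frac{z-w}\ell\Big)^\beta\Big(\frac\hbar\ell\partial\Big)^\alpha c_w\bigg).
\end{equation*}
\end{lemma}

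\begin{prop}\label{prop:change}
There exists $m_0=m_0(d)$ with the following property. Let $g\in C_b^\infty(\R^n)$, and let $T$ be one of the operators
\begin{equation*}
Ta=g\cdot(a\circ\Phi),\qquad Ta=g\#_\theta a,
\end{equation*}
where $\Phi$ is a symplectic diffeomorphism with $\nabla\Phi\in C_b^\infty$, and $|\theta|\le1$. Then, for $j\in\N_0$, $\lambda\in[\hbar^{2/3},1]$ and $a\in\Sc$,
\begin{equation*}
N_{j,\lambda}(Ta)\le C\|g\|_{C_b^{j+m_0}}N_{j+m_0,\lambda}(a).
\end{equation*}
The constant depends only on $d$, $j$ and a bound for $\|\nabla\Phi\|_{C_b^{j+m_0}}$.
\end{prop}

\begin{proof}
\emph{Step 1: a reduction.} By Leibniz' rule and the chain rule,
\begin{equation}\label{commute}
(\lambda\partial)^\alpha T=\sum_{|\gamma|\le|\alpha|}T_\gamma(\lambda\partial)^\gamma,
\end{equation}
where $T_\gamma$ is obtained from $T$ by replacing $g$ with a function $g_\gamma$ such that $\|g_\gamma\|_{C_b^k}\le C\|g\|_{C_b^{k+|\alpha|}}$. Hence we may assume that $j=0$. Since $N_{m,\lambda}$ increases with $\lambda$, we may also assume that $\lambda=\hbar^{2/3}$.

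Fix a smooth function $\chi$, supported in the unit ball, with $\int\chi=1$. In the next two steps we prove that
\begin{equation}\label{op-bound}
N^{\op}(Ta)\le C\|g\|_{C_b^{3n+1}}N^{\op}_{4n+2,\lambda}(a).
\end{equation}

\emph{Step 2: compositions.} Let $\ell=\hbar^{1/3}$, so that $\hbar/\ell=\ell^2=\lambda$. We apply Lemma \ref{lem:loc} with $c_w=\chi((z-w)/\ell)\,g\cdot(a\circ\Phi)$. Each of the functions to be estimated is a sum of a bounded number of terms
\begin{equation*}
F(z)=\psi\Big(\frac{z-w}\ell\Big)\,\tilde a(\Phi(z)),\qquad\tilde a=(\lambda\partial)^\gamma a,\quad|\gamma|\le2n,
\end{equation*}
where $\psi$ is supported in the unit ball and $\|\psi\|_{C_b^{n+1}}\le C\|g\|_{C_b^{3n+1}}$.

The map $\Lambda(z)=\Phi(w)+\nabla\Phi(w)(z-w)$ is affine and symplectic. Since $\ell^2=\lambda$, Taylor's formula gives
\begin{equation*}
\Phi(z)=\Lambda(z)+\lambda\,q\Big(\frac{z-w}\ell\Big),
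\end{equation*}
where the $C^{n+1}$-norm of $q$ in the unit ball is bounded independently of $w$ and $\hbar$. Let $a^\sharp=(1-\lambda^2\Delta)^{n+1}\tilde a$, so that $\tilde a=\int G_{n+1}(\eta)\,a^\sharp(\cdot-\lambda\eta)\,d\eta$. After a translation in $\eta$, we obtain
\begin{equation*}
F(z)=\int\psi_\eta\Big(\frac{z-w}\ell\Big)\,a^\sharp(\Lambda(z)-\lambda\eta)\,d\eta,\qquad\psi_\eta=\psi\cdot G_{n+1}(\eta+q).
\end{equation*}
The function $\psi_\eta$ is supported in the unit ball, and
\begin{equation*}
\|\psi_\eta\|_{C_b^{n+1}}\le C\langle\eta\rangle^{-n-1}\|\psi\|_{C_b^{n+1}}.
\end{equation*}
By \eqref{wiener} with $\theta=0$ and by (W1), $N^{\op}(F)\le C\|\psi\|_{C_b^{n+1}}N^{\op}(a^\sharp)$. This proves \eqref{op-bound}.

\emph{Step 3: Moyal products.} We apply Lemma \ref{lem:loc} with $\ell=1$ and $c_w=(\chi(\cdot-w)g)\#_\theta a$. By Leibniz' rule and \eqref{zmult}, each of the functions to be estimated is a sum of a bounded number of terms $\psi\#_\theta(\hbar\partial)^\gamma a$. Here $|\gamma|\le2n$, $\psi$ is supported in the unit ball centered at $w$, and $\|\psi\|_{C_b^{n+1}}\le C\|g\|_{C_b^{3n+1}}$. Since $\hbar\le\lambda$, estimate \eqref{op-bound} follows from \eqref{wiener}.

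\emph{Step 4: the trace norm.} The transpose of $T$ is either $a\mapsto(ga)\circ\Phi^{-1}$ or $a\mapsto g\#_{-\theta}a$, so it is an operator of the same kind. Note that the derivatives of $\Phi^{-1}$ are controlled by those of $\Phi$, because $\det\nabla\Phi=1$. Fix $k$ such that $2k-n-1\ge4n+2$, and let $\sG=(1-\lambda^2\Delta)^{-k}$. By \eqref{op-bound} and \eqref{bessel}, $T'\sG$ is bounded for $N^{\op}$. By duality,
\begin{equation*}
N^{\tr}(\sG Ta)\le C\|g\|_{C_b^{3n+1}}N^{\tr}(a).
\end{equation*}
By \eqref{commute}, we can write
\begin{equation*}
Ta=\sG(1-\lambda^2\Delta)^kTa=\sum_{|\gamma|\le2k}\sG T_\gamma(\lambda\partial)^\gamma a,
\end{equation*}
with operators $T_\gamma$ of the same kind as $T$. Applying the previous inequality to each $T_\gamma$, we obtain the assertion with $m_0=2k+3n+1$.
\end{proof}

We can now transfer the results of Section \ref{sec:unif} to the quantum norms.

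\begin{theorem}\label{thm:smooth}
Let $j\in\N_0$, $\lambda\in[\hbar^{2/3},1]$ and $a\in\Sc$. Then
\begin{align}
N((\sL-\sA)a)&\le C\hbar^2\lambda^{-3}N_{m_0+3,\lambda}(a),\label{est-R}\\
N_{j,\lambda}(P(t,s)a)&\le CN_{j+m_0,\lambda}(a),\qquad0\le t-s\le1.\label{est-short}
\end{align}
If $D\ge\hbar^{4/3}$, then also
\begin{equation}\label{est-smooth}
N_{j,\sigma}(P(s+1,s)a)\le CN(a).
\end{equation}
\end{theorem}

\begin{proof}
Estimate \eqref{est-R} follows from \eqref{remainder} and Proposition \ref{prop:change}. Estimate \eqref{est-short} follows from \eqref{repr}, applying the same proposition to $\Psi_\sigma$ for each path; by \eqref{flow}, the constant does not depend on the path.

To prove \eqref{est-smooth}, choose $k$ with $2k-n-1\ge j+m_0$ and set $a^\flat=(1-\sigma^2\Delta)^{-k}a$. Integrating by parts in Proposition \ref{prop:kernel}, we get
\begin{equation*}
(P(s+1,s)a)(z)=\int\big((1-\Delta_\eta)^k\Gamma\big)(z,\eta)\;a^\flat(\Phi(z)+\sigma\eta)\,d\eta .
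\end{equation*}
For each $\eta$ we apply Proposition \ref{prop:change} with $\lambda=\sigma\ge\hbar^{2/3}$, with the symplectic map $\Phi+\sigma\eta$ and with $g=((1-\Delta_\eta)^k\Gamma)(\cdot,\eta)$. Since $\|g\|_{C_b^{j+m_0}}\le C\langle\eta\rangle^{-n-1}$, we obtain
\begin{equation*}
N_{j,\sigma}(P(s+1,s)a)\le CN_{j+m_0,\sigma}(a^\flat).
\end{equation*}
By \eqref{bessel}, the right-hand side is at most $CN(a)$.
\end{proof}

\section{Correspondence estimates}\label{sec:main}

In this section we compare the two evolutions. Recall that $\ve=\hbar^2D^{-3/2}$, and set $m=2m_0+3$. The basic estimates are the following.

\begin{theorem}\label{main:1}
Let $\hbar^{4/3}\le D\le1$ and $a\in\Sc$. The following hold, both for the operator norm and for the trace norm.
\begin{enumerate}[\rm(i)]
\item For every $\lambda\in[\hbar^{2/3},1]$ and $t\ge0$,
\begin{equation*}
N\big(Q(t,0)a-P(t,0)a\big)\le C\big(\hbar^2\lambda^{-3}\min\{t,1\}+\ve t\big)e^{C\ve t}N_{m,\lambda}(a).
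\end{equation*}
\item If Hypotheses \ref{hyp:2} hold and $3\le t\le1/\ve$, then
\begin{equation*}
N\big(Q(t,0)a-P(t,0)a\big)\le C\ve t\,N(a).
\end{equation*}
\end{enumerate}
\end{theorem}

To state their physical consequences, consider the Cauchy problems
\begin{equation}\label{phys}
\left\{
\begin{aligned}
\partial_t\rho&=-\frac i\hbar[\hat H,\rho]-\frac D{\hbar^2}\sum_k[\hat L_k,[\hat L_k,\rho]],&\rho(0)&=\rho_0,\\
\partial_tf&=-b\cdot\nabla f+D\Delta_0f,&f(0)&=f_0,
\end{aligned}
\right.
\end{equation}
where $f_0$ is the Wigner function of $\rho_0$. These are the evolutions $Q$ and $P$ of the Hamiltonian $-H$. For a general density matrix $\rho_0$, the solutions are defined by continuity, in the trace class and in $L^2$ respectively.

For $a\in C_b^\infty(\R^n)$, set $a_t(z)=\E\,a(Z_t)$, where $dZ_t=b(t,Z_t)dt+\sigma\,d\omega$ and $Z_0=z$. Then $a_t\in C_b^\infty(\R^n)$. The number $\Tr(\rho_0\hat a_t)$ is the classical prediction for the observable $a$; it equals $\int af(t)\,dz$ when $f_0\in\Sc$.

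\begin{theorem}\label{main:2}
Let $\hbar^{4/3}\le D\le1$ and $0\le t\le1/\ve$.
\begin{enumerate}[\rm(i)]
\item There exists $m_1=m_1(d)$ such that, for every density matrix $\rho_0$ and every $a\in C_b^\infty(\R^n)$,
\begin{equation*}
\big|\Tr(\rho(t)\hat a)-\Tr(\rho_0\hat a_t)\big|\le C\ve t\,\|a\|_{C_b^{m_1}}.
\end{equation*}
\item If $\rho_0$ is a coherent state, i.e., $f_0(z)=(\pi\hbar)^{-d}e^{-|z-z_0|^2/\hbar}$ for some $z_0\in\R^n$, then
\begin{equation*}
\|\rho(t)-\rho_{f(t)}\|_{\tr}\le C\big(\sqrt\hbar+\ve t\big).
\end{equation*}
\item If Hypotheses \ref{hyp:2} hold and $t\ge3$, then, for every density matrix $\rho_0$,
\begin{equation*}
\|\rho(t)-\rho_{f(t)}\|_{\tr}\le C\ve t .
\end{equation*}
\end{enumerate}
\end{theorem}

The last theorem shows that the exponent $4/3$ cannot be increased. The idea of stretching a wave packet, bending it with a cubic term and magnifying the result is taken from \cite{HRR3}. Here we realize it with a mechanical Hamiltonian and degenerate noise.

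\begin{theorem}\label{main:3}
Let $d=1$ and $\kappa_0>0$. There exists $c>0$ with the following property. For every sufficiently small $\hbar$ there are a time $T\le\log(1/\hbar)$ and a potential $V(t,x)$, which is a step function of $t$ with values in $\{x^2/2,\,-x^2/2,\,x-\sin x\}$, such that the solutions of \eqref{ZP-q} and \eqref{ZP-c} issued from the coherent state centered at the origin satisfy
\begin{equation*}
\Big|\Tr(\rho(T)\hat a)-\int af(T)\,dz\Big|\ge c,\qquad a(x,p)=e^{i(x+p)},
\end{equation*}
whenever $0<D\le\kappa_0\hbar^{4/3}$.
\end{theorem}

These potentials satisfy Hypotheses \ref{hyp:1} and \ref{hyp:2}, with bounds independent of $\hbar$. Since $\hat a$ is unitary, we also have $\|\rho(T)-\rho_{f(T)}\|_{\tr}\ge c$.

\begin{proof}[Proof of Theorem \ref{main:1}]
Set $S(t,s)=Q(t,s)-P(t,s)$.

(i) Let $u(t)=P(t,0)a$ and $e(t)=N(S(t,0)a)$. Since $(\partial_t-\sL)S(t,0)a=(\sL-\sA)u$, Proposition \ref{prop:max}(ii) gives
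\begin{equation*}
e(t)\le\int_0^tN\big((\sL-\sA)u(\tau)\big)\,d\tau .
\end{equation*}
For $\tau\le1$, estimates \eqref{est-R} and \eqref{est-short} bound the integrand by $C\hbar^2\lambda^{-3}N_{m,\lambda}(a)$. For $\tau\ge1$ we use \eqref{est-R} with $\sigma$ in place of $\lambda$, then \eqref{est-smooth}, and finally the contractivity of $Q$. We get
\begin{align*}
N\big((\sL-\sA)u(\tau)\big)&\le C\ve N_{m_0+3,\sigma}(u(\tau))\le C\ve N(u(\tau-1))\\
&\le C\ve\big(N(a)+e(\tau-1)\big).
\end{align*}
Hence
\begin{equation*}
e(t)\le C\big(\hbar^2\lambda^{-3}\min\{t,1\}+\ve t\big)N_{m,\lambda}(a)+C\ve\int_0^te(\tau)\,d\tau,
\end{equation*}
and Gronwall's lemma yields (i). By Remark \ref{rem:ex}(iv), the same estimate holds for any initial time and for the transposed evolutions.

(ii) By duality and Remark \ref{rem:ex}(iv), it is enough to consider the operator norm. We write
\begin{equation*}
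S(t,0)=S(t,1)Q(1,0)+P(t,1)S(1,0).
\end{equation*}
By (i) with $\lambda=\sigma$ and by Theorem \ref{thm:bern}(ii),
\begin{equation*}
N^{\op}(S(t,1)Q(1,0)a)\le C\ve t\,N^{\op}_{m,\sigma}(Q(1,0)a)\le C\ve t\,N^{\op}(a).
\end{equation*}
The transpose of the second term is
\begin{equation*}
S(1,0)'\,P(2,1)'\,P(t-1,2)'\,P(t,t-1)' .
\end{equation*}
By \eqref{est-smooth}, the factors $P(t,t-1)'$ and $P(2,1)'$ are bounded from $N^{\tr}$ to $N^{\tr}_{m,\sigma}$. By (i), the contractivity of $Q$ and the condition $\ve t\le1$, the factor $P(t-1,2)'$ is bounded from $N^{\tr}_{m,\sigma}$ to $N^{\tr}$. Again by (i), $S(1,0)'$ has norm at most $C\ve$ from $N^{\tr}_{m,\sigma}$ to $N^{\tr}$. The product therefore has norm at most $C\ve$ for $N^{\tr}$, and $P(t,1)S(1,0)$ has the same bound for $N^{\op}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:2}]
(i) Let first $f_0,a\in\Sc$, and let $\tilde Q$, $\tilde P$ be the evolutions of the Hamiltonian $H(t-\cdot,\cdot)$. By transposition and \eqref{repr},
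\begin{equation*}
\Tr(\rho(t)\hat a)=\Tr\big(\rho_0\Op(\tilde Q(t,0)a)\big),\qquad a_t=\tilde P(t,0)a .
\end{equation*}
Apply Theorem \ref{main:1}(i) in the operator norm, with $\lambda=1$. Since $\hbar^2\le\ve$, (W3) shows that the difference to be estimated is at most $C\ve t\|\rho_0\|_{\tr}\|a\|_{C_b^{m_1}}$.

For $a\in C_b^\infty(\R^n)$, we apply this bound to $a\,\chi(\cdot/R)$, where $\chi\in C_c^\infty(\R^n)$ and $\chi(0)=1$, and let $R\to\infty$. Both traces are integrals against Schwartz functions, so they converge by dominated convergence. Finally, the operators with symbols in $\Sc$ are dense in the trace class, and the bound extends to every $\rho_0$.

(ii) A translation and a dilation reduce the trace norm of $\rho_g$, for $g=(\sqrt\hbar\,\partial)^\alpha f_0$, to the case $z_0=0$, $\hbar=1$. Hence $N^{\tr}_{m,\sqrt\hbar}((2\pi\hbar)^df_0)\le C$, and we apply Theorem \ref{main:1}(i) with $\lambda=\sqrt\hbar$.

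(iii) For $f_0\in\Sc$, Theorem \ref{main:1}(ii) gives the bound $C\ve t\|\rho_0\|_{\tr}$. The general case follows by density, since convergence in the trace norm implies convergence of the Wigner functions in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:3}]
In this proof the constants may depend on $\kappa_0$. On five consecutive time intervals we let $V$ be equal to
\begin{equation*}
-\frac{x^2}2,\qquad\frac{x^2}2,\qquad x-\sin x,\qquad\frac{x^2}2,\qquad-\frac{x^2}2 .
\end{equation*}
The lengths of the intervals are $T_1$, $\pi/4$, $1$, $\pi/4$, $T_2$, where $e^{T_1}=\hbar^{-1/6}$ and $\sqrt2\,e^{T_2}=\hbar^{-2/3}$. Their sum $T$ is at most $\log(1/\hbar)$ for small $\hbar$. By \eqref{remainder}, the two evolutions coincide on the four intervals where $V$ is quadratic. We use the canonical variables $\sx=\hbar^{-1/3}x$, $\spp=\hbar^{-2/3}p$, in which the Planck constant is $1$, and we set $\kappa=D\hbar^{-4/3}\le\kappa_0$.

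\emph{Step 1: the first two intervals.} The Wigner function remains a centered Gaussian. In the first interval, $x+p$ is expanded at rate one and $x-p$ is contracted at rate one. At time $T_1$ their variances are, respectively,
\begin{equation*}
O\big((\hbar+D)e^{2T_1}\big)=O(\hbar^{2/3}),\qquad O\big(\hbar e^{-2T_1}+D\big)=O(\hbar^{4/3}).
\end{equation*}
In the second interval, the rotation turns $(x+p)/\sqrt2$ into $x$ and $(p-x)/\sqrt2$ into $p$, and the noise adds $O(D)$ to the variances. The resulting covariance matrix of $(\sx,\spp)$ is therefore bounded. Its determinant is at least $1/4$, which is its value in the absence of noise. So this matrix stays in a compact set of positive definite matrices. Let $\varrho(\sx,\sx')$ be the integral kernel of the corresponding Gaussian state.

\emph{Step 2: the last two intervals.} Without noise, these intervals transform the observable $x+p$ into $\sqrt2\,e^{T_2}p=\spp$. The noise multiplies a plane wave by $\exp(-D\int\xi_p^2\,dt)$, where $\xi_p(t)$ is its frequency in the variable $p$. Here $\int\xi_p^2\,dt\le C\hbar^{-4/3}$. Hence, for both evolutions, the expectation of $a$ at time $T$ equals $\vartheta$ times the expectation of $e^{i\spp}$ at the end of the third interval, with the same factor $\vartheta\ge e^{-C\kappa_0}$.

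\emph{Step 3: the third interval.} In the new variables, the diffusion coefficient is $\kappa$ and the Hamiltonian is $\hbar^{1/3}\spp^2/2+V_\hbar(\sx)$, where
\begin{equation*}
V_\hbar(\sx)=\hbar^{-1}\big(\hbar^{1/3}\sx-\sin(\hbar^{1/3}\sx)\big).
\end{equation*}
As $\hbar\to0$, $V_\hbar\to\sx^3/6$ in $C^1_{\rm loc}$. Moreover, $|V_\hbar^{(j)}(\sx)|\le C\langle\sx\rangle^3$ for every $j$.

If the kinetic term is dropped, the quantum evolution over a time $t\le1$ multiplies $\varrho(\sx,\sx')$ by
\begin{equation*}
\exp\big(-it(V_\hbar(\sx)-V_\hbar(\sx'))-\kappa t(\sx-\sx')^2\big).
\end{equation*}
The classical evolution does the same, with $V_\hbar'(\frac{\sx+\sx'}2)(\sx-\sx')$ in place of $V_\hbar(\sx)-V_\hbar(\sx')$. In both cases the result stays in a bounded subset of $\Sc$. Hence, restoring the kinetic term changes the quantum solution by $O(\hbar^{1/3})$ in the trace norm, by Proposition \ref{prop:max}(ii). It changes the classical solution by $O(\hbar^{1/3})$ in $L^1$, by Duhamel's formula.

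The expectation of $e^{i\spp}$ is the integral of the kernel over the points $(\sx+\frac12,\sx-\frac12)$. We have
\begin{equation*}
V_\hbar(\sx+\tfrac12)-V_\hbar(\sx-\tfrac12)\to\frac{\sx^2}2+\frac1{24},\qquad V_\hbar'(\sx)\to\frac{\sx^2}2 .
\end{equation*}
Thus the quantum and classical expectations are $e^{-\kappa}e^{-i/24}I+o(1)$ and $e^{-\kappa}I+o(1)$, respectively, uniformly in $D$, where
\begin{equation*}
I=\int\varrho(\sx+\tfrac12,\sx-\tfrac12)\,e^{-i\sx^2/2}\,d\sx .
\end{equation*}
This is a Gaussian integral, so it does not vanish. By the compactness found in Step 1, $|I|$ is bounded away from zero. The difference of the two expectations at time $T$ has modulus $\vartheta e^{-\kappa}|e^{-i/24}-1||I|+o(1)$, and the assertion follows.
\end{proof}

\appendix
\section{Technical proofs}\label{sec:tec}

\begin{proof}[Proof of Proposition \ref{prop:max}]
For the classical equation, well-posedness in $\Sc$ follows from \eqref{repr} and \eqref{flow}. Assertion (i) follows from Duhamel's formula and the positivity of $P$.

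For the quantum equation we recall the usual energy argument (see \cite{GZ} for autonomous Hamiltonians). The operator $\sL$ is dissipative in $L^2$. By (W3) and (W4), its commutator with $z^\beta\partial^\alpha$, where $|\alpha|+|\beta|\le k$, is bounded into $L^2$ by the norm $\sum_{|\alpha'|+|\beta'|\le k}\|z^{\beta'}\partial^{\alpha'}a\|_{L^2}$. This gives a priori estimates in all these norms on bounded time intervals, with constants which may depend on $\hbar$. The estimates are uniform in $R\ge1$ if $H$ is replaced by $H\chi(\cdot/R)$, where $\chi\in C_c^\infty(\R^n)$ equals $1$ near the origin. For the truncated Hamiltonian, the equation is a bounded perturbation of $\partial_ta=D\Delta_0a$. Letting $R\to\infty$, we obtain a solution with values in $\Sc$. Uniqueness follows from (ii).

To prove (ii), fix $\tau$ and $a\in\Sc$. The operator $\hat H=\hat H(\tau+)$ is essentially self-adjoint on $\Sc(\R^d)$. For $\delta>0$ set
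\begin{equation*}
A_\delta=e^{i\delta\hat H/\hbar}\,\E\,\Op\big(a(\cdot+\sigma\omega(\delta))\big)\,e^{-i\delta\hat H/\hbar}.
\end{equation*}
By (W1), $A_\delta$ is an average of unitary conjugates of $\hat a$. Moreover,
\begin{equation*}
\E\,a(\cdot+\sigma\omega(\delta))=a+\delta D\Delta_0a+o(\delta)\quad\text{in }\Sc,
\end{equation*}
and $\hat H\hat a$, $\hat a\hat H$ are of trace class. Hence $A_\delta=\Op(a+\delta\sL a)+o(\delta)$ in the trace norm. The functionals $N^{\op}$, $N^{\tr}$ and $N^+$ are sublinear, unitarily invariant and Lipschitz continuous for the trace norm. So each of them satisfies
\begin{equation*}
N(a+\delta\sL a)\le N(a)+o(\delta).
\end{equation*}
Taking $a=c(\tau)$, we see that the upper right derivative of $N(c(\tau))$ is at most $N(\partial_\tau c-\sL c)$. An integration completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
Let $\Theta$ be the supremum in the statement, and set $M_w=1+\ell^{-2}|\hat z-w|^2$. At the level of symbols, the left and right multiplications by $(\hat z_j-w_j)/\ell$ are
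\begin{equation*}
\frac{z_j-w_j}\ell\pm\frac{i\hbar}{2\ell}(J\nabla)_j .
\end{equation*}
The commutator of $(\hbar/\ell)\partial_j$ with $(z_j-w_j)/\ell$ is $\hbar/\ell^2\le1$. It follows that $\|M_w^d\,\hat c_w\,M_w^d\|\le C\Theta$. Hence, for $\phi,\psi\in\Sc(\R^d)$,
\begin{equation}\label{almost}
|(\hat c\phi,\psi)|\le C\Theta\,\ell^{-n}\int\|M_w^{-d}\phi\|\,\|M_w^{-d}\psi\|\,dw .
\end{equation}
Write $M_w=\tau_wM_0\tau_w^*$, where $\tau_w$ is the unitary translation in the phase space. Moyal's identity (see \cite{Fo}) states that
\begin{equation*}
\int|(\phi,\tau_w\phi')|^2dw=(2\pi\hbar)^d\|\phi\|^2\|\phi'\|^2 .
\end{equation*}
Applying it to the Hermite functions $\phi'$, which diagonalize $M_0$, we get
\begin{align*}
\int\|M_w^{-d}\phi\|^2dw&=(2\pi\hbar)^d\|\phi\|^2\sum_{k\in\N_0^d}\Big(1+\frac\hbar{\ell^2}(2|k|+d)\Big)^{-2d}\\
&\le C\ell^{n}\|\phi\|^2 .
\end{align*}
The assertion now follows from \eqref{almost} and the Cauchy-Schwarz inequality.
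\end{proof}

\end{document}
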